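\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\MSW}{\mathcal{MSW}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\title[Dimension-free sliced Wasserstein comparisons]{Dimension-free comparisons between sliced and standard Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a ball of $\R^d$, the Wasserstein distance is controlled by a power of the sliced Wasserstein distance, but the best exponent is of order $1/d$. We prove that $d$ can be replaced by the intrinsic dimension $m$ of just one of the two measures, the other being arbitrary, with constants independent of $d$. For integer $m$ and $d>m$ we find the sharp exponent for every $p\geq1$. It is $\frac1{m+1}$ for $p=1$, and $\frac2{m+2}$ for $p=2$ and $m\geq2$. For a general measure, upper and lower bounds with universal constants show that the comparison is governed by its quantization errors. In particular, a H\"older comparison holds around a boundedly supported measure on a Hilbert space if and only if its upper quantization dimension is finite. We also treat finitely many random directions and projections onto $k$-planes.
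\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be probability measures on $\R^d$ with finite moments of order $p\geq1$. Their sliced Wasserstein distance is
\[
\SW_p(\mu,\nu):=\Big(\int_{\mathbb S^{d-1}}\W_p(P_{\theta\#}\mu,P_{\theta\#}\nu)^p\dd\sigma_{d-1}(\theta)\Big)^{\frac1p},
\]
where $\W_p$ is the Wasserstein distance, $P_\theta(x)=\sca{\theta}{x}$, and $\sigma_{d-1}$ is the uniform probability measure on the sphere. Taking a maximum over $\theta$ instead gives the max-sliced distance $\MSW_p$. Transport on a line amounts to sorting, and $\SW_p$ can be estimated from samples at a rate that does not deteriorate with $d$ \cite{Nadjahi}. For these reasons it often replaces $\W_p$ in imaging and machine learning \cite{Rabin}.

\smallskip

A typical projection divides lengths by $\sqrt d$, so the natural normalization is $\sqrt d\,\SW_p$, which is at most $C_p\W_p$. Justifying the replacement requires a reverse inequality. For measures on the unit ball, Bonnotte \cite{Bonnotte} obtained $\W_1\leq C_d\SW_1^{1/(d+1)}$. Carlier, Figalli, M\'erigot and Wang \cite{CFMW} showed that the sharp exponent is $\frac1d$. For $\MSW_1$, Bobkov and G\"otze \cite{BG} improved the exponent of Hahn and Quinto \cite{HQ} to $\frac2{d+2}$, and Niles-Weed and Shkrob \cite{NWS} proved that this is optimal. Very recently Zighem \cite{Zighem} settled the case $p>1$: for $d\geq2$, the supremum of the admissible exponents in $\W_p\leq C_{d,p}\SW_p^\alpha$ is
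\begin{equation}\label{eq:zighem}
\min\Big\{\frac1p,\ \frac{p}{d+2p-2},\ \frac2{d+2}\Big\}.
\end{equation}
Unbounded supports are studied in \cite{BG,LM}.

\smallskip

The worst case is therefore understood, and it gives almost no information when $d$ is large. This leaves open the question that motivates \cite{CFMW}, namely whether slicing can be trusted in high dimension. Niles-Weed and Shkrob \cite{NWS} ask which structural assumptions allow substantially better comparisons. The closest answers we know concern discrete measures. Doss, Wu, Yang and Zhou \cite{DWYZ} treat two measures with $N$ atoms. Park and Slep\v cev \cite{PS} treat a small $\W_\infty$-neighbourhood of a discrete measure. In \cite{NWS} it is shown that $\W_p\leq C\sqrt d\,N\,\SW_p$ if one measure has $N$ atoms and an optimal plan sends every point to a nearest atom.

\smallskip

Data are commonly modelled as lying on or near an unknown nonlinear set of small dimension. The empirical Wasserstein distance is known to adapt to this dimension \cite{WB}. We show that the comparison with sliced distances adapts as well. It matters here that only one measure needs to be structured, since the other is typically the output of an algorithm.

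\subsection*{Contributions}
In Section \ref{sec:intrinsic} we assume that $\mu$ is carried by an $m$-dimensional subset of the unit ball, in the sense of Assouad. This covers compact submanifolds, their finite unions, and Ahlfors regular fractals. For \emph{every} $\nu$ on the unit ball we prove
\begin{equation}\label{eq:alphap}
\W_p(\mu,\nu)\leq C\big(\sqrt d\,\SW_p(\mu,\nu)\big)^{\alpha_p},\qquad
\alpha_p:=\min\Big\{\frac1p,\ \frac p{m+p},\ \frac2{m+2}\Big\},
\end{equation}
with $C$ independent of $d$. At one critical value of $p$ we only obtain all exponents below $\alpha_p$. The exponent is sharp for integer $m$ as soon as $d>m$. As a consequence, the number of random directions needed to control $\W_1$ or $\W_2$ does not depend on $d$.

In Section \ref{sec:general} we drop all structural assumptions. Let $\Sl_2$ be the quadratic mean of the one-dimensional $\W_1$ distances along a Gaussian direction; it lies between $c\sqrt d\,\SW_1$ and $\sqrt d\,\SW_2$. If $\mu$ is within $\W_1$-distance $\eps\leq 1$ of a measure with $N\geq2$ atoms, then for all $\nu$ on the unit ball and $0<\eta\leq1$,
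\begin{equation}\label{eq:introgeneral}
\W_1(\mu,\nu)\leq\frac C{\sqrt\eta}\Big(\eps+N^{\frac12+\eta}\log\frac2\eps\;\Sl_2(\mu,\nu)\Big),
\end{equation}
with $C$ universal. Conversely, every $\mu$ is within $\Sl_2$-distance $CN^{-1/2}$ of a measure with $2N$ atoms. The quantization errors of $\mu$ thus determine how accurately its projections must be matched. They determine the best H\"older exponent around $\mu$ up to a factor $2$ for $\SW_1$, and up to a factor $\frac{m+2}{m+1}$ for $\Sl_2$, where $m$ is now the upper quantization dimension.

In Section \ref{sec:kplanes} we show that, for $p=1$ and slices of dimension $k\leq m+1$, the optimal exponent is $\frac1{m-k+2}$, up to the endpoint. Slices of dimension $m+1$ therefore give an almost linear comparison.

The proofs pass through a Gaussian projection onto an auxiliary space $\R^n$, where we combine the Fourier bound of \cite{BG} with the multiscale coupling of \cite{Zighem}. Our estimates on the projection follow \cite{JL,IN,HK}. The main new point is that, after smoothing, the total variation distance can be estimated on a neighbourhood of the projected support of $\mu$ alone, and the volume of this neighbourhood reflects $m$ rather than $n$. For \eqref{eq:introgeneral} we need $n\simeq\log N$, and the kernel must be chosen so that no factor $C^n$ appears.

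\section{Sharp comparison in terms of the intrinsic dimension}\label{sec:intrinsic}

\subsection{Notations and preliminaries}
Balls are closed, $B_R=B(0,R)$, and $\Gamma(\mu,\nu)$ is the set of transport plans. Except in Section \ref{sec:sharp}, constants $c,C$ never depend on $d$. For $v\in\R^d$ put $w_p(v):=\W_p(P_{v\#}\mu,P_{v\#}\nu)$, which is positively $1$-homogeneous in $v$. With $g$ a standard Gaussian vector, we define the distances
\[
\Sl_q(\mu,\nu):=\big(\E\,w_1(g)^q\big)^{1/q},\qquad 1\leq q\leq2.
\]
We omit the arguments $(\mu,\nu)$ when there is no ambiguity. Since $|g|$ is independent of $g/|g|$, we have $\Sl_1=\E|g|\,\SW_1\simeq\sqrt d\,\SW_1$ and
\begin{equation}\label{eq:Sq}
\Sl_{\min(p,2)}\leq\sqrt d\,\SW_p,\qquad \Sl_2\leq\sqrt d\,\MSW_1.
\end{equation}
Projecting an optimal plan and using Minkowski's integral inequality gives $\Sl_q\leq\W_1$ and
\begin{equation}\label{eq:moments}
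\sqrt d\,\|w_p\|_{L^s(\sigma_{d-1})}\leq\big(\E\,w_p(g)^s\big)^{1/s}\leq\sqrt s\,\W_p,\qquad s\geq\max(p,2).
\end{equation}

Throughout, $G$ is an $n\times d$ matrix with independent $\mathcal N(0,1/n)$ entries. For $v\neq0$, the variable $n|Gv|^2/|v|^2$ has a $\chi^2_n$ law. Hence, for $s\geq1$ and $t>0$,
\begin{equation}\label{eq:gauss}
\E|Gv|^s\leq s^{s/2}|v|^s,\qquad \PP\big(|Gv|\leq t|v|\big)\leq(2t)^n.
\end{equation}

Fix a radial Lipschitz probability density $\kappa$ on $\R^n$ supported in the unit ball, and set
\[
u_r:=\big((G/r)_\#(\mu-\nu)\big)*\kappa,\qquad \delta(r):=\int u_r^+=\tfrac12\|u_r\|_{L^1},\qquad r_j:=2^{-j}.
\]
The first lemma is the construction of \cite[Section 2]{Zighem}. We recall it because we need its tail bounds.

\begin{Lem}\label{lem:coupling}
For every value of $G$ and every $J\geq0$, there is $\gamma\in\Gamma(\mu,\nu)$ such that
\begin{equation}\label{eq:tails}
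\gamma\big(|G(x-y)|>4r_j\big)\leq\delta(r_j),\qquad 0\leq j\leq J.
\end{equation}
Consequently, for $s\geq1$,
\begin{equation}\label{eq:cost}
\int\min(1,|G(x-y)|)^s\dd\gamma\leq8^s\Big(r_J^s+\sum_{j=0}^Jr_j^s\,\delta(r_j)\Big).
\end{equation}
\end{Lem}

\begin{proof}
Consider two populations of particles. Each particle has an origin in $\R^d$ and a position in $\R^n$, and the initial laws are $(\mathrm{id},G)_\#\mu$ and $(\mathrm{id},G)_\#\nu$. For $j=J,J-1,\dots,0$, add to the position of every remaining particle an independent step with density $\kappa_j:=r_j^{-n}\kappa(\cdot/r_j)$. Then take the common part of the two distributions of positions, match the corresponding particles (independently given their common position), and remove them. At the end, match the remaining particles arbitrarily, and let $\gamma$ be the joint law of the origins.

Removing a common part does not change a difference. After step $j$, the remaining positions are therefore distributed as the positive and negative parts of $G_\#(\mu-\nu)*\kappa_J*\dots*\kappa_j$. Convolution contracts $L^1$, so each part has mass at most $\delta(r_j)$. Two particles matched at a step $i\geq j$ have each travelled at most $2r_j$. This proves \eqref{eq:tails}, and \eqref{eq:cost} follows by dyadic decomposition.
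\end{proof}

The next lemma is the only place where the sliced distance enters. We write $\hat f(\omega)=\int e^{-i\sca\omega z}f(z)\dd z$, and $q'$ for the conjugate exponent of $q$.

\begin{Lem}\label{lem:fourier}
Let $1\leq q\leq2$. For every Borel set $\Omega\subset\R^n$,
\begin{equation}\label{eq:local}
\delta(r)\leq\int_{\R^n\setminus\Omega}\big((G/r)_\#\mu\big)*\kappa+|\Omega|^{1/q}\|u_r\|_{L^{q'}}.
\end{equation}
Moreover,
\begin{equation}\label{eq:HY}
\E\|u_r\|_{L^{q'}}\leq\frac{I_q}{r\sqrt n}\,\Sl_q,\qquad I_q:=\Big(\int|\omega|^q|\hat\kappa(\omega)|^q\frac{\mathrm d\omega}{(2\pi)^n}\Big)^{1/q},
\end{equation}
and $I_2=\|\nabla\kappa\|_{L^2}$.
\end{Lem}

\begin{proof}
For \eqref{eq:local}, use $u_r^+\leq((G/r)_\#\mu)*\kappa$ outside $\Omega$ and H\"older's inequality on $\Omega$. Since $t\mapsto e^{-it}$ is $1$-Lipschitz, we have $|\hat u_r(\omega)|\leq|\hat\kappa(\omega)|\,w_1(G^T\omega/r)$. For fixed $\omega$, the vector $G^T\omega$ has the law of $|\omega|g/\sqrt n$. The Hausdorff--Young inequality then gives
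\[
\E\|u_r\|_{L^{q'}}^q\leq\int\E|\hat u_r(\omega)|^q\frac{\mathrm d\omega}{(2\pi)^n}\leq\Big(\frac{I_q\Sl_q}{r\sqrt n}\Big)^q.
\]
We conclude with Jensen's inequality, and with Plancherel's identity for $I_2$.
\end{proof}

The third lemma brings a transport cost back from $\R^n$ to $\R^d$.

\begin{Lem}\label{lem:lift}
Let $K\subset B_1$ be compact, $\nu\in\Prob(B_1)$, $1\leq s\leq p$ and $\Lambda\geq2$. Assume that
\begin{itemize}
\item[(a)] with probability at least $\frac9{10}$, $|x-x'|^p\leq\Lambda^p|G(x-x')|^s$ for all $x,x'\in K$;
\item[(b)] for every $y\in B_1$, $\PP\big(\dist(Gy,GK)<\dist(y,K)/\Lambda\big)\leq\frac1{20}$.
\end{itemize}
Then, with probability at least $\frac7{10}$, every $\gamma\in\Prob(K\times B_1)$ with second marginal $\nu$ satisfies
\[
\int|x-y|^p\dd\gamma\leq C(p,\Lambda)\int\min(1,|G(x-y)|)^s\dd\gamma.
\]
\end{Lem}

\begin{proof}
Let $\Pi$ be a Borel nearest-point map onto $K$, and put $\rho(y)=|y-\Pi y|\leq2$ and $D=\int\rho^s\dd\nu$. Let $F$ be the random set of points $y$ for which the event in (b) occurs. By Markov's inequality and \eqref{eq:gauss}, each of the bounds
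\[
\int_F\rho^s\dd\nu\leq\frac D2,\qquad\int|G(y-\Pi y)|^s\dd\nu\leq C_pD
\]
holds with probability at least $\frac9{10}$. Assume both, as well as the event in (a), and let $T=\int\min(1,|G(x-y)|)^s\dd\gamma$.

For $x\in K$ and $y\notin F$ we have $\rho(y)/\Lambda\leq\min(1,|G(x-y)|)$. Hence $D\leq2\Lambda^sT$. By (a) and $|x-\Pi y|\leq2\leq\Lambda$,
\begin{align*}
|x-y|^p&\leq2^p\rho(y)^p+2^p\Lambda^p\min(1,|G(x-\Pi y)|)^s\\
&\leq C\big(\rho(y)^s+|G(y-\Pi y)|^s+\min(1,|G(x-y)|)^s\big).
\end{align*}
The integral of the right-hand side is at most $C(D+T)\leq CT$.
\end{proof}

\subsection{Control of $\W_p$ by $\SW_p$}
Let $A\geq1$ and $m>0$. A compact set $K\subset\R^d$ is \emph{$(A,m)$-homogeneous} if, for all $y\in\R^d$ and $0<h\leq r$, the set $K\cap B(y,r)$ can be covered by at most $A(r/h)^m$ balls of radius $h$ centred on $K$. A compact subset of an $m$-plane is $(3^m,m)$-homogeneous. Up to a change of $A$, the property is stable under bi-Lipschitz maps and finite unions.

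\begin{Thm}\label{th:main}
Let $1\leq p<\infty$, $1\leq q\leq2$ and $\beta:=1+m/q$, with $p\neq\beta$. There is $C=C(A,m,p,q)$ such that, for all $d\geq1$ and $R>0$, every $\mu$ carried by an $(A,m)$-homogeneous set $K\subset B_R\subset\R^d$ and every $\nu\in\Prob(B_R)$ satisfy
\[
\W_p(\mu,\nu)\leq CR^{1-\alpha}\,\Sl_q(\mu,\nu)^\alpha,\qquad\alpha=\frac1{\max(p,\beta)}.
\]
If $p=\beta$, the same holds for every $0<\alpha<\frac1p$, with $C$ depending also on $\alpha$.
\end{Thm}

By \eqref{eq:Sq}, the choice $q=\min(p,2)$ gives \eqref{eq:alphap}. The choice $q=2$ gives the exponent $\min\{\frac1p,\frac2{m+2}\}$ for $\sqrt d\,\MSW_1$. For $m=d$ and $p\geq2$ we recover \eqref{eq:zighem}. For $p<2$, the exponent \eqref{eq:zighem} remains better when $m>d+p-2$. Before the proof we give an application.

\smallskip

\textbf{Finitely many random directions.} In practice one draws independent uniform directions $\theta_1,\dots,\theta_L$ and computes $\widetilde{\SW}_p:=(\frac1L\sum_iw_p(\theta_i)^p)^{1/p}$. The estimate in \cite[Section 2.2]{CFMW} is uniform over all pairs of measures, but it requires the directions to approximate the whole sphere, so $L$ must be exponential in $d$. For a given pair, $L$ need not depend on $d$.

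\begin{Cor}\label{cor:finite}
Let $1\leq p\leq2$ with $p<1+m/p$, and let $\mu,\nu$ be as in Theorem \ref{th:main} with $R=1$. For $L\geq2$ and $t\geq1$, with probability at least $1-e^{-t}$,
\[
\W_p\leq C\big(\sqrt d\,\widetilde{\SW}_p\big)^{\frac p{m+p}}+C\Big(\frac{t\log L}L\Big)^{\frac1m},\qquad C=C(A,m,p).
\]
\end{Cor}

\begin{proof}
Assume $W:=\W_p>0$, and let $Z=(\sqrt d\,w_p(\theta)/W)^p$ with $\theta$ uniform. Theorem \ref{th:main} gives $\E Z\geq cW^m$. By \eqref{eq:moments}, $\|Z\|_{L^s}\leq2s$ for $s\geq2$, so $Z$ has exponential tails. With $H=C_0\log L\geq1$ and $C_0$ a large universal constant, $Z'=\min(Z,H)$ thus satisfies $\E Z'\geq cW^m-1/L$.

If $cW^m\leq16tH/L$, we are done. Otherwise $\E Z'\geq cW^m/2\geq8tH/L$. By Chernoff's bound, the mean of $L$ independent copies of $Z'$ is at least $\E Z'/2$, except with probability $\exp(-L\,\E Z'/8H)\leq e^{-t}$. In that case $(\sqrt d\,\widetilde{\SW}_p)^p\geq cW^{m+p}/4$.
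\end{proof}

\subsection{Random projections of homogeneous sets}
Here $K\subset B_1$ is $(A,m)$-homogeneous. For $z\in K$, $y\in\R^d$ and $r,\lambda>0$, we introduce the oscillation and the collision event
\begin{gather*}
O(z,r):=\frac1r\sup_{x\in K\cap B(z,r)}|G(x-z)|,\\
\mathcal C(y,r,\lambda):=\big\{\exists x\in K:\ |x-y|\geq\lambda r,\ |G(x-y)|\leq r\big\}.
\end{gather*}
Parts (ii) and (iii) below are variants of estimates of Indyk--Naor \cite{IN} and Hunt--Kaloshin \cite{HK}.

\begin{Lem}\label{lem:hom}
Let $0<b<n-m$. With constants depending only on $A,m,n,b$, and on $\eta$ in \emph{(iii)}:
\begin{itemize}
\item[(i)] $\PP(O(z,r)>t)\leq Ce^{-ct^2}$ for all $t>0$;
\item[(ii)] $\PP(\mathcal C(y,r,\lambda))\leq C\lambda^{-b}$;
\item[(iii)] if $0<\eta<1$ and $\eta b>2m$, then with probability at least $\frac9{10}$ we have $|x-x'|\leq C|G(x-x')|^{1-\eta}$ for all $x,x'\in K$.
\end{itemize}
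\end{Lem}

\begin{proof}
(i) The set $(K\cap B(z,r)-z)/r$ contains $0$, lies in $B_1$, and is covered by $Ah^{-m}$ balls of radius $h$ for every $h\leq1$. Apply the tail form of Dudley's entropy bound \cite[Section 8.1]{Vershynin} to each row of $G$.

(ii) We may assume $\lambda\geq2$. Let $\tau=2^i\lambda$ with $i\geq0$, and let $a=(n-m-b)/n$. Cover $K\cap\{\tau r\leq|x-y|\leq2\tau r\}$ by at most $A(2\tau)^m$ balls $B(z,r)$ that meet it, with $z\in K$. Each centre satisfies $|z-y|\geq\tau r/2$. Suppose that $x\in K\cap B(z,r)$ and $|G(x-y)|\leq r$. Then either $O(z,r)>\tau^a$, or
\[
|G(z-y)|\leq2\tau^ar\leq4\tau^{a-1}|z-y|.
\]
By (i) and \eqref{eq:gauss}, this happens for some centre with probability at most $C\tau^m(e^{-c\tau^{2a}}+\tau^{-m-b})\leq C\tau^{-b}$. Now sum over $i$.

(iii) For $j\geq0$, cover $K$ by at most $Ar_j^{-m}$ balls $B(z,r_j)$ with $z\in K$, and put $\lambda_j=\lambda r_j^{-\eta/2}$ with $\lambda\geq1$. Consider the event that, for some $j$ and some centre $z$, either $O(z,r_j)>\lambda_j$ or $\mathcal C(z,2\lambda_jr_j,\lambda_j)$ occurs. Its probability is at most $C\sum_jr_j^{-m}\lambda_j^{-b}\leq C\lambda^{-b}$, which is below $\frac1{10}$ for large $\lambda$.

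Outside this event, let $x,x'\in K$ satisfy $|G(x-x')|\leq r_j$, and let $z$ be a centre within distance $r_j$ of $x'$. Then $|G(x-z)|\leq2\lambda_jr_j$, so $|x-z|<2\lambda_j^2r_j$ and $|x-x'|\leq3\lambda^2r_j^{1-\eta}$. As $j$ is arbitrary and $K\subset B_1$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} for $p<\beta$}
By scaling, take $R=1$, so that $\Sl_q\leq2$. We may assume $\Sl_q>0$. The integer $n>m$ will depend only on $m,p,q$, and we fix a smooth kernel $\kappa$ on $\R^n$.

We begin with an estimate valid for all $p$. For $0<r\leq1$, cover $K$ by at most $Ar^{-m}$ balls $B(z,r)$ with $z\in K$, and let
\[
\Omega=\bigcup_zB\big(Gz/r,\,1+O(z,r)\big)\subset\R^n.
\]
For this set the first term in \eqref{eq:local} vanishes, and $\E|\Omega|\leq Cr^{-m}$ by Lemma \ref{lem:hom}(i). The Cauchy--Schwarz inequality and \eqref{eq:HY} give
\begin{equation}\label{eq:key}
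\E\,\delta(r)^{1/2}\leq\big(\E|\Omega|^{1/q}\big)^{1/2}\big(\E\|u_r\|_{L^{q'}}\big)^{1/2}\leq C\big(r^{-\beta}\Sl_q\big)^{1/2}.
\end{equation}

Now let $p<\beta$. Choose $\eta\in(0,1)$ with $p(1+\eta)<\beta$, then $b=\beta/\eta$ and $n>m+b$. Let $J\geq0$ be such that $\eps:=r_J$ satisfies $\eps\leq\Sl_q^{1/\beta}<2\eps$. For $0\leq j\leq J$ put $t_j=r_j/\eps$, and let $F_j$ be the random set of points $y$ for which $\mathcal C(y,4r_j,t_j^\eta)$ occurs. By \eqref{eq:key} and Lemma \ref{lem:hom}(ii),
\[
\E\,\delta(r_j)^{1/2}\leq Ct_j^{-\beta/2},\qquad\E\,\nu(F_j)\leq Ct_j^{-\beta}.
\]
The plan $\gamma$ of Lemma \ref{lem:coupling} is carried by $K\times B_1$. Hence
\[
\gamma\big(|x-y|\geq4\eps t_j^{1+\eta}\big)\leq\delta(r_j)+\nu(F_j).
\]
The thresholds $4\eps t_j^{1+\eta}$ form a geometric sequence of ratio at most $4$, running from $4\eps$ to a number larger than $2$. For every $G$ we thus have
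\[
\W_p^p\leq C\eps^p\Big(1+\sum_{j=0}^Jt_j^{p(1+\eta)}\big(\delta(r_j)+\nu(F_j)\big)\Big).
\]
The left-hand side is deterministic. Taking square roots term by term and then expectations, we obtain
\[
\W_p^{p/2}\leq C\eps^{p/2}\Big(1+\sum_{j=0}^Jt_j^{(p(1+\eta)-\beta)/2}\Big)\leq C\eps^{p/2}.
\]
This is the desired bound $\W_p\leq C\Sl_q^{1/\beta}$.

\subsection{Proof of Theorem \ref{th:main} for $p\geq\beta$}
Let $p>\beta$. Choose $\eta\in(0,1)$ with $s:=p(1-\eta)>\beta$, then $b>2m/\eta$ and $n>m+b$. For large $\Lambda$, assumption (a) of Lemma \ref{lem:lift} follows from Lemma \ref{lem:hom}(iii). Assumption (b) follows from Lemma \ref{lem:hom}(ii) with $\lambda=\Lambda$ and $r=\dist(y,K)/\Lambda$.

We apply Lemma \ref{lem:lift} to the plan of Lemma \ref{lem:coupling} and let $J\to\infty$. With probability at least $\frac7{10}$, this gives $\W_p^p\leq C\sum_{j\geq0}r_j^s\delta(r_j)$. By \eqref{eq:key},
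\[
\tfrac7{10}\W_p^{p/2}\leq C\sum_{j\geq0}\big(r_j^{s-\beta}\Sl_q\big)^{1/2}\leq C\Sl_q^{1/2},
\]
as claimed. Finally, if $p=\beta$, the previous subsection gives $\W_p^p\leq2^{p-s}\W_s^s\leq C\Sl_q^{s/\beta}$ for every $s\in[1,p)$. Taking $s$ close to $p$ completes the proof. \qed

\subsection{The exponent $\alpha_p$ is sharp}\label{sec:sharp}
Let $m\geq1$ be an integer and $d\geq m+1$. We show that for each $\alpha>\alpha_p$ there is $A$ such that \eqref{eq:alphap} fails with exponent $\alpha$, even with a constant depending on $d$. We treat the three terms of the minimum in turn.

\smallskip

\textbf{The bound $\frac p{m+p}$.} We adapt the example of \cite[Section 2.5]{CFMW}. In view of Section \ref{sec:kplanes}, we project it onto $k$-planes for any $1\leq k\leq m$. Fix $\eta\in(0,1)$, an integer $M\geq(p+m)/\eta$, and a smooth probability density $\chi$ on $\R^m\subset\R^d$ supported in the unit ball. For $v\in\R^d$, let $\tau_v$ denote translation of measures by $v$, and define the probability measures
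\[
\chi^v_\pm:=2^{1-M}\sum_{0\leq i\leq M,\ (-1)^i=\pm1}\binom Mi\tau_{iv}\chi.
\]
For $\eps\leq1/M$, take $\mu=\chi_+^{\eps e_{m+1}}$ and $\nu=\chi_-^{\eps e_{m+1}}$. Both are carried by a union of $M+1$ parallel discs in $B_2$, which is $((M+1)3^m,m)$-homogeneous. Their supports are at distance $\eps$, so $\eps\leq\W_p(\mu,\nu)\leq M\eps$.

If instead $v\in\R^m$ and $|v|\leq1$, then $\chi_+^v-\chi_-^v=2^{1-M}(\mathrm{Id}-\tau_v)^M\chi$ has total variation at most $C|v|^M$. Hence $\W_p(\chi_+^v,\chi_-^v)^p\leq C|v|^M$.

Let $\xi$ be a $k$-plane and $P_\xi$ the orthogonal projection onto it. Write $\theta'$ for the component of $\theta$ in $\R^m$, and set $t(\xi)=\min\{|\theta'|:\theta\in\xi,\ |\theta|=1\}$. The map $P_\xi:\R^m\to\xi$ is the adjoint of $\theta\mapsto\theta'$. If $t(\xi)\geq\eps$, there is therefore $v\in\R^m$ with $P_\xi v=P_\xi(\eps e_{m+1})$ and $|v|\leq\eps/t(\xi)$. The measures $\mu,\nu$ then have the same projections on $\xi$ as $\chi_+^v,\chi_-^v$, so
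\begin{equation}\label{eq:example}
\W_p(P_{\xi\#}\mu,P_{\xi\#}\nu)^p\leq C\big(\eps/t(\xi)\big)^M.
\end{equation}
For uniform $\xi$ and $h\leq1$ we have $\PP(t(\xi)\leq h)\leq Ch^{m-k+1}$. Indeed, apply a random rotation to an $h$-net of $\mathbb S^{k-1}$ with at most $Ch^{1-k}$ points, and use $\sigma_{d-1}(|\theta'|\leq2h)\leq Ch^m$. Choosing $h=\eps^{1-\eta}$, we get
\begin{equation}\label{eq:examplek}
\E\,\W_p(P_{\xi\#}\mu,P_{\xi\#}\nu)^p\leq C\big(\eps^ph^{m-k+1}+\eps^{\eta M}\big)\leq C\eps^{p+(1-\eta)(m-k+1)}.
\end{equation}
For $k=1$ and small $\eta$, this excludes any given $\alpha>\frac p{m+p}$.

The same example shows that the power $\frac1m$ in Corollary \ref{cor:finite} is optimal. Take $\eps=L^{-1/m-2\eta}$ and $M$ large. With high probability all $L$ directions satisfy $|\theta_i'|\geq L^{-1/m-\eta}$, and then \eqref{eq:example} gives $\widetilde{\SW}_p^p\leq CL^{-\eta M}$.

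\smallskip

\textbf{The bound $\frac1p$.} As in \cite[Section 4.2]{Zighem}, we move a small mass over a unit distance. Let $\lambda_r$ be uniform on the centred circle of radius $r$ in $\R^2$. Take $\mu=\frac12(\lambda_1+\lambda_2)$ and $\nu=\mu+\eps(\lambda_2-\lambda_1)$, with $\eps\leq\frac12$. Then $\W_p^p\geq\eps$. On any line of the plane through $0$, both projections are carried by $[-2,2]$ and have density at least $\frac1{4\pi}$ there. Their distribution functions differ by at most $\eps$, so their quantile functions differ by at most $4\pi\eps$. Hence $\SW_p\leq C\eps$, which forces $\alpha\leq\frac1p$.

\smallskip

\textbf{The bound $\frac2{m+2}$.} For $m=1$ this term is never the minimum in \eqref{eq:alphap}. For $m\geq2$ we apply \cite[Theorem 1.1]{Zighem}, that is \eqref{eq:zighem}, in dimension $m$. The unit ball of $\R^m$ is $(3^m,m)$-homogeneous, and the inclusion $\R^m\subset\R^d$ only multiplies $\SW_p$ by a constant.

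\section{Comparison around an arbitrary measure}\label{sec:general}

For $\mu\in\Prob(B_R)$, the quantization error \cite{GL} is
\[
e_{N,p}(\mu):=\inf_{\#S\leq N}\|\dist(\cdot,S)\|_{L^p(\mu)}.
\]
It is the $\W_p$-distance from $\mu$ to the measures supported on at most $N$ points. By compactness, the infimum is attained at some $S\subset B_R$.

\begin{Thm}\label{th:general}
Let $d\geq1$, $\mu\in\Prob(B_R)$, $1\leq p<\infty$ and $N\geq2$.
\begin{itemize}
\item[(i)] Let $0<\eta\leq1$, and let $0<\eps\leq R$ satisfy $e_{N,p}(\mu)\leq\eps$. Then, for every $\nu\in\Prob(B_R)$,
\[
\W_p(\mu,\nu)^p\leq C_p\Big(\eta^{-p/2}\eps^p+\eta^{-1/2}N^{\frac12+\eta}\,\Sl_2(\mu,\nu)\int_\eps^{2R}r^{p-2}\dd r\Big).
\]
\item[(ii)] There is $\nu\in\Prob(B_R)$, supported on at most $2N$ points, such that
\[
\W_p(\mu,\nu)\geq e_{2N,p}(\mu),\qquad\Sl_2(\mu,\nu)\leq C\sqrt{R\,e_{N,1}(\mu)/N}.
\]
\end{itemize}
Here $C_p$ depends only on $p$, and $C$ is universal.
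\end{Thm}

For $p=1$, part (i) is \eqref{eq:introgeneral}. Taking $\eta=1/\log_2N$ leaves only logarithmic losses:
\[
\W_1\leq C\sqrt{\log N}\,\big(\eps+\sqrt N\log(2R/\eps)\,\Sl_2\big).
\]
We give two consequences before the proof.

\smallskip

\textbf{Measures close to a low-dimensional set.} Suppose that $\mu$ is at $\W_1$-distance $\zeta$ from a measure carried by an $m$-dimensional set. Theorem \ref{th:main} and the triangle inequality only give an error $\zeta^{\alpha}$ with $\alpha$ of order $1/m$. The error is in fact linear in $\zeta$.

\begin{Cor}\label{cor:noise}
Let $\mu\in\Prob(B_1)$ satisfy $e_{N,1}(\mu)\leq\zeta+AN^{-1/m}$ for all $N$, where $\zeta\geq0$. For $1\leq q\leq2$, $0<\alpha<\frac q{m+q}$ and every $\nu\in\Prob(B_1)$,
\[
\W_1\leq C(\zeta+\Sl_q^\alpha),\qquad C=C(A,m,q,\alpha).
\]
\end{Cor}

\begin{proof}
Part (i) with $\eps=\min(1,\zeta+AN^{-1/m})$ gives $\W_1\leq C(\zeta+N^{-1/m}+N^{1/2+2\eta}\Sl_2)$. Optimizing in $N$ yields $\W_1\leq C(\zeta+\Sl_2^{\alpha'})$ for any $\alpha'<\frac2{m+2}$.

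If $q<2$, H\"older's inequality and \eqref{eq:moments} give $\Sl_2\leq C_a\Sl_q^a\W_1^{1-a}$ for any $0<a<q/2$. By Young's inequality we can absorb the factor $\W_1^{(1-a)\alpha'}$ into the left-hand side. The resulting exponent is $a\alpha'/(1-(1-a)\alpha')$, which can be made arbitrarily close to $\frac q{m+q}$.
\end{proof}

\textbf{A necessary and sufficient condition.} Since its constants do not depend on $d$, Theorem \ref{th:general} extends to balls of $\ell^2$. Let $Q_d$ be the projection onto the first $d$ coordinates, and set $\Sl_q(\mu,\nu)=\lim_d\Sl_q(Q_{d\#}\mu,Q_{d\#}\nu)$. The limit exists because $\Sl_q\leq\W_1$ and $\W_p(\mu,Q_{d\#}\mu)\to0$. Since $e_{N,p}(Q_{d\#}\mu)\leq e_{N,p}(\mu)$, part (i) passes to the limit. Part (ii) follows by applying it to $Q_{d\#}\mu$ for large $d$, or by taking $\nu=\mu$ if $e_{N,1}(\mu)=0$.

\begin{Cor}\label{cor:iff}
Let $B_1$ be the unit ball of $\R^d$ or of $\ell^2$, let $\mu\in\Prob(B_1)$, and let
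\[
m:=\limsup_{N\to\infty}\frac{\log N}{\log(1/e_{N,1}(\mu))}\in[0,\infty]
\]
be its upper quantization dimension. For $1\leq q\leq2$, let $\alpha^*_q(\mu)$ be the supremum of those $\alpha\geq0$ for which $\W_1(\mu,\cdot)\leq C\,\Sl_q(\mu,\cdot)^\alpha$ on $\Prob(B_1)$, for some $C$. Then
\[
\frac q{m+q}\leq\alpha_q^*(\mu)\leq\frac2{m+1}.
\]
In particular, a H\"older comparison holds around $\mu$ if and only if $m<\infty$.
\end{Cor}

\begin{proof}
The lower bound is Corollary \ref{cor:noise} with $\zeta=0$, applied with any $m'>m$. Now let $\alpha>0$ be admissible. Then $\alpha\leq1$, because $\Sl_q\leq\W_1$, and this settles the case $m=0$. Part (ii) gives $e_{2N,1}\leq C(e_{N,1}/N)^{\alpha/2}$, which first shows that $m\leq2/\alpha<\infty$. Inserting $e_{N,1}\leq CN^{-1/m'}$ for $m'>m>0$, we find $\frac1m\geq\frac\alpha2(1+\frac1{m'})$. Let $m'\downarrow m$.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}(i)}
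Take $R=1$, and let constants depend only on $p$. Let $S\subset B_1$ be optimal for $e_{N,p}(\mu)$, let $\Pi$ be a Borel nearest-point map onto $S$, and put $\rho(x)=|x-\Pi x|$. Set $n=\lceil2\log_2N\rceil$, so that $N^2\leq2^n$ and $n\leq5\log N$.

By \eqref{eq:gauss} and a union bound, Lemma \ref{lem:lift} applies with $K=S$, $s=p$ and $\Lambda=80$, since $N^2(2/\Lambda)^n\leq(4/\Lambda)^n\leq\frac1{20}$. Choose $J$ with $\eps\leq r_J<2\eps$. We apply the lemma to the image under $(x,y)\mapsto(\Pi x,y)$ of the plan of Lemma \ref{lem:coupling}. With probability at least $\frac7{10}$,
\[
\W_p^p\leq C\Big(\eps^p+\int|G(x-\Pi x)|^p\dd\mu+\sum_{j=0}^Jr_j^p\,\delta(r_j)\Big).
\]
Taking expectations, we get
\begin{equation}\label{eq:gen1}
\W_p^p\leq C\Big(\eps^p+\sum_{j=0}^Jr_j^p\,\E\,\delta(r_j)\Big).
\end{equation}

A loss of $C^n$ would now cost a power of $N$. To avoid it we use a nearly flat kernel and enlarge its support only slightly. Let $V$ be the volume of the unit ball of $\R^n$, and set
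\[
\kappa(z)=\frac{n+2}{2V}(1-|z|^2)_+,\qquad h=\max\Big(\frac\eta5,\frac1n\Big),\qquad\Omega=\bigcup_{a\in S}B\big(Ga/r,\sqrt{1+h}\big).
\]
Then $\kappa$ is a probability density, and
\[
I_2=\|\nabla\kappa\|_{L^2}\leq(n+2)V^{-1/2},\qquad|\Omega|\leq NVe^{nh/2}\leq2VN^{1+\eta}.
\]
The volume $V$ cancels in the product. Using \eqref{eq:HY} and $n\leq5N^\eta/\eta$, we obtain
\begin{equation}\label{eq:gen2}
\E\big[|\Omega|^{1/2}\|u_r\|_{L^2}\big]\leq C\sqrt n\,N^{\frac{1+\eta}2}\,\frac{\Sl_2}r\leq C\eta^{-1/2}N^{\frac12+\eta}\,\frac{\Sl_2}r.
\end{equation}

We turn to the first term in \eqref{eq:local}. Fix $G$ and $x$, put $v=G(x-\Pi x)/r$, and let $Z$ have density $\kappa$. If $Gx/r+Z\notin\Omega$, then $|v+Z|^2>1+h$. Since $|Z|\leq1$, this forces $|v|^2>h/2$ or $\sca vZ>h/4$. As $Z$ is radial and lies in the unit ball, the moment of order $2p$ of $\sca vZ$ is at most $C(|v|^2/n)^p$. By Markov's inequality and $nh\geq1$, the probability that $Gx/r+Z\notin\Omega$ is at most
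\[
\Big(\frac{2|v|^2}h\Big)^p+C\Big(\frac{|v|^2}{nh^2}\Big)^p\leq C\Big(\frac{|v|^2}h\Big)^p.
\]
It is also at most $1$. Averaging over $G$ and $x$, and using \eqref{eq:local} and \eqref{eq:gen2}, we find
\[
\E\,\delta(r)\leq C\int\min\Big(1,\frac{\rho(x)}{r\sqrt h}\Big)^{2p}\dd\mu(x)+C\eta^{-1/2}N^{\frac12+\eta}\,\frac{\Sl_2}r.
\]
Finally, $\sum_jr_j^p\min(1,t/r_j)^{2p}\leq Ct^p$ for all $t\geq0$, and $\sum_{j=0}^Jr_j^{p-1}\leq2\int_\eps^2r^{p-2}\dd r$. The first term above therefore contributes at most $Ch^{-p/2}\eps^p\leq C\eta^{-p/2}\eps^p$ to \eqref{eq:gen1}, and the claim follows. \qed

\subsection{Proof of Theorem \ref{th:general}(ii)}
Empirical measures were used in \cite{BG} to limit the exponent for $\MSW_1$. We use their stratified version, a classical device in discrepancy theory.

Take $R=1$. Let $S\subset B_1$ be optimal for $e_{N,1}(\mu)$, with nearest-point map $\Pi$. For each $a\in S$ with $m_a:=\mu(\Pi^{-1}a)>0$, draw $n_a=\lceil Nm_a\rceil$ independent points from $\mu$ conditioned on $\Pi^{-1}a$, and give each of them the mass $m_a/n_a\leq1/N$. The resulting probability measure $\nu$ has at most $2N$ atoms, so $\W_p(\mu,\nu)\geq e_{2N,p}(\mu)$.

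Fix $g$, and let $H(t)$ be the difference between the distribution functions of $P_{g\#}\nu$ and $P_{g\#}\mu$. With respect to the sample, $H(t)$ is a sum of independent centred variables. Bounding each variance by a mean square deviation from the value at $a$, we get
\[
\E_{\rm sample}\,H(t)^2\leq\frac1N\int\big|\mathbf 1_{\sca gx\leq t}-\mathbf 1_{\sca g{\Pi x}\leq t}\big|\dd\mu(x).
\]
Moreover, $w_1(g)^2=\|H\|_{L^1}^2\leq\pi\int(1+t^2)H(t)^2\dd t$. Therefore
\[
\E_{\rm sample}\,\Sl_2^2\leq\frac\pi N\int\E\Big[|\sca g{x-\Pi x}|\big(1+\sca gx^2+\sca g{\Pi x}^2\big)\Big]\dd\mu(x)\leq\frac{C\,e_{N,1}(\mu)}N.
\]
Some realization of $\nu$ satisfies this bound. \qed

\section{Comparison for slices of dimension $k$}\label{sec:kplanes}

For $1\leq k\leq d$, let $\SW_1^k(\mu,\nu)$ be the mean of $\W_1(P_{\xi\#}\mu,P_{\xi\#}\nu)$ over a uniform $k$-dimensional subspace $\xi$. We will use \cite[Theorem 3.1]{CFMW}, which states that, for $n>k$ and probability measures on $B_R\subset\R^n$,
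\begin{equation}\label{eq:CFMW}
\W_1\leq C_{n,k}R^{\frac{n-k}{n-k+1}}\big(\SW_1^k\big)^{\frac1{n-k+1}}.
\end{equation}
Up to the endpoint, the ambient dimension in this inequality can be replaced by $m+1$.

\begin{Thm}\label{th:kplanes}
Let $m,k\geq1$ be integers, $n=\max(m+1,k)$ and $0<\alpha<\frac1{n-k+1}$. There is $C=C(A,m,k,\alpha)$ such that, for all $d\geq k$ and all $\mu,\nu$ as in Theorem \ref{th:main},
\[
\W_1(\mu,\nu)\leq CR^{1-\alpha}\big(\sqrt d\,\SW_1^k(\mu,\nu)\big)^\alpha.
\]
If $d\geq m+1$, no exponent $\alpha>\frac1{n-k+1}$ is valid for all $A$.
\end{Thm}

The last assertion follows from \eqref{eq:examplek} when $k\leq m$, and from $\SW_1^k\leq\W_1$ when $k>m$. For the upper bound, we show that a projection onto $m+1$ dimensions loses almost nothing, and then apply \eqref{eq:CFMW}.

\subsection{Reduction to dimension $m+1$}

\begin{prop}\label{prop:reduction}
Let $\mu,\nu$ be as in Theorem \ref{th:main} with $R=1$, and let $n\geq m+1$. For $0<\eta<\frac16$,
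\[
\W_1(\mu,\nu)\leq C(A,m,n,\eta)\big(\E\,\W_1(G_\#\mu,G_\#\nu)\big)^{1-6\eta}.
\]
\end{prop}

\begin{proof}
Let $\eps=\E\,\W_1(G_\#\mu,G_\#\nu)$. We may assume $0<\eps\leq\frac12$. Lemma \ref{lem:hom}(ii) gives $\E\dist(Gy,GK)\geq c\dist(y,K)$. Since $G_\#\mu$ is carried by $GK$, it follows that $\int\dist(y,K)\dd\nu\leq C\eps$.

Let $S$ be a maximal $\eps$-separated subset of $K$, and let $\mu',\nu'$ be the images of $\mu,\nu$ under a nearest-point map onto $S$. Then
\[
\W_1(\mu,\mu')+\W_1(\nu,\nu')\leq C\eps,\qquad\E\,\W_1(G_\#\mu',G_\#\nu')\leq C\eps.
\]

Put $\Lambda=\eps^{-\eta}$. Call $x\in S$ \emph{bad} if $|G(x-x')|<|x-x'|/\Lambda$ for some $x'\in S$. In that case $\mathcal C(x,2t/\Lambda,\Lambda/2)$ occurs for one of the values $t=2^i\eps\leq2$, $i\geq0$. By Lemma \ref{lem:hom}(ii) with $b=1-\eta/2$,
\[
\PP(x\text{ is bad})\leq C\log(2/\eps)\Lambda^{-1+\eta/2}\leq C\Lambda^{-1+\eta}.
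\]

Given an $\ell$-Lipschitz function $f:S\to\R$, define
\[
f_G(z)=\min_{x'\in S}\big\{f(x')+\Lambda\ell|z-Gx'|\big\},\qquad\tilde f(x)=\E\big[f(x)-f_G(Gx)\big].
\]
The function $f_G$ is $\Lambda\ell$-Lipschitz on $\R^n$, so
\begin{equation}\label{eq:step}
\int f\dd(\mu'-\nu')\leq C\Lambda\ell\eps+\int\tilde f\dd(\mu'-\nu').
\end{equation}
For $x\in S$ we have $\min f\leq f_G(Gx)\leq f(x)$, and $f_G(Gx)=f(x)$ unless $x$ is bad. Hence $\|\tilde f\|_\infty\leq C\Lambda^{-1+\eta}\|f\|_\infty$. Moreover, by H\"older's inequality and \eqref{eq:gauss},
\begin{align*}
|\tilde f(x)-\tilde f(x')|&\leq\ell\,\E\big[(|x-x'|+\Lambda|G(x-x')|)\mathbf 1_{\{x\text{ or }x'\text{ is bad}\}}\big]\\
&\leq C\ell\,\Lambda^{1-(1-\eta)^2}|x-x'|.
\end{align*}
Thus $\Lip(\tilde f)\leq C\Lambda^{2\eta}\ell$.

Start from a Kantorovich potential for $(\mu',\nu')$ with $\ell=1$ and $\|f\|_\infty\leq2$, and apply \eqref{eq:step} $M=\lceil2/\eta\rceil$ times. All the Lipschitz constants are at most $C\Lambda^{2\eta M}\leq C\Lambda^5$. The last remainder is uniformly bounded by $C\Lambda^{-(1-\eta)M}\leq C\eps$. Hence $\W_1(\mu',\nu')\leq C\Lambda^6\eps$, and the triangle inequality concludes the proof.
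\end{proof}

\subsection{Proof of Theorem \ref{th:kplanes}}
Take $R=1$ and $s:=\sqrt d\,\SW_1^k(\mu,\nu)$. We may assume $0<s\leq\frac12$. Let $\xi'$ be a fixed $k$-plane of $\R^n$. In an orthonormal basis of $\xi'$, the map $G'=P_{\xi'}G$ is a $k\times d$ matrix with independent $\mathcal N(0,1/n)$ entries. Its row space $\xi$ is uniform and independent of its Hilbert--Schmidt norm, whose mean is at most $\sqrt d$. Since $G'=G'P_\xi$, we get $\E\,\W_1(G'_\#\mu,G'_\#\nu)\leq s$. Averaging over $\xi'$ gives
\[
\E\,\SW_1^k(G_\#\mu,G_\#\nu)\leq s.
\]
If $k=n$, Proposition \ref{prop:reduction} now gives the result.

If $k<n$, project $G_\#\mu$ and $G_\#\nu$ onto the ball of radius $\varrho=C\log(1/s)\geq1$ in $\R^n$. Their total displacement in $\W_1$ is at most $T=\int(|Gx|-\varrho)_+\dd(\mu+\nu)$. By the Gaussian tails of $|Gx|$, we have $\E T\leq s$ when $C$ is large. Inequality \eqref{eq:CFMW} gives
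\[
\W_1(G_\#\mu,G_\#\nu)\leq T+C\varrho\,\big(\SW_1^k(G_\#\mu,G_\#\nu)+T\big)^{\frac1{n-k+1}}.
\]
By Jensen's inequality, $\E\,\W_1(G_\#\mu,G_\#\nu)\leq C\log(1/s)\,s^{1/(n-k+1)}$. Proposition \ref{prop:reduction} with $\eta$ small completes the proof. \qed

\end{document}
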